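\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\co}{{\mathbb C}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bA}{{\boldsymbol A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}[1]{\bigskip\begin{center}\large\textbf{#1}\end{center}\medskip}
\newcommand{\subsect}[1]{\medskip\begin{center}\textbf{#1}\end{center}\smallskip}
\newcommand{\qed}{{\hfill $\Box$}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\title{Higher-order linear switching systems: generic invariant norms and non-periodic extremal trajectories}
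\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Protasov and Musaeva, the Barabanov norm of a planar linear switching system without real dominance is unique, belongs to $C^1$, and is generated by a periodic trajectory. We determine which of these properties hold generically in each dimension $d\ge 3$. For a Baire generic compact convex control set, the norm is unique and is not $C^1$. The extremal trajectories approach one closed curve if $d=3$ and a solenoid if $d\ge 4$. In the latter case no periodic switching law gives the fastest growth. For all $d\ge 4$ and $m\ge 2$, periodicity also fails on a set of $m$-tuples of matrices of positive Lebesgue measure. This answers a question of Protasov and Musaeva on generic systems and a question of Morris on systems of two or three matrices.

\bigskip
\noindent\textbf{Key words:} {\em linear switching system, Barabanov norm, finiteness property, generic control set, Aubry set, solenoid, invariant circle}

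\begin{flushright}
\textbf{AMS 2020 subject classification} {\em 93D20, 37J40, 37J51, 15A60}
\end{flushright}
\end{abstract}

\sect{1. Introduction}

The fastest trajectories of a linear switching system run along the spheres of its Barabanov norm. In the plane, these norms and trajectories were completely described by Protasov and Musaeva~\cite{PM}. One consequence is that the fastest growth is always produced by a periodic switching law, and they asked whether this remains true in higher dimensions, at least for generic systems. We prove that, starting with dimension four, the answer is negative both in the sense of category and in the sense of measure. We also settle the generic uniqueness and smoothness of the norm for convex control sets in all dimensions $d\ge3$.
\medskip

\textbf{Linear switching systems.} A compact set $\cA$ of real $d\times d$ matrices, the {\em control set}, defines the system
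$$
\dot x(t)\ =\ A(t)\,x(t),\qquad A(t)\in\cA ,
$$
with a measurable {\em switching law} $A(\cdot)$. The {\em Lyapunov exponent} $\sigma=\sigma(\cA)$ is the largest exponential growth rate of its trajectories. The exponent and the norms defined below depend only on the convex hull of $\cA$, so we take $\cA$ convex. A finite family of matrices stands for its convex hull. A $T$-periodic switching law is {\em fastest} if its monodromy matrix has spectral radius $e^{\sigma T}$. Constant laws count as periodic. The system has {\em real dominance} if some matrix of $\cA$ other than $\sigma I$ has the eigenvalue~$\sigma$.
\medskip

\textbf{Barabanov norms.} A norm $f$ is {\em Barabanov}, or {\em invariant}, if it does not increase along the trajectories of the shifted system $\cA-\sigma I$, and every point starts a trajectory of that system on which $f$ is constant. Nonzero trajectories of the latter kind are {\em extremal}. Such a norm exists if $\cA$ is {\em irreducible}, i.e., has no nontrivial common invariant subspace~\cite{B}. Uniqueness is understood up to a constant factor.
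\medskip

\textbf{Known results.} If $d=2$ and there is no real dominance, then the Barabanov norm is unique and $C^1$, and its sphere is a periodic trajectory \cite[Theorem 2 and Corollary 1]{PM}. The question on generic periodicity is posed after Corollary~2 of that paper.

For $d=3$, Bochi and Morris~\cite{BM} proved that a fastest periodic law always exists, removing a hypothesis from a theorem of Chitour, Gaye, and Mason~\cite{CGM}. The latter work also contains a sufficient condition for uniqueness of the norm. For $d=4$, Morris~\cite{M} constructed systems of four matrices without fastest periodic laws, thereby answering a question from~\cite{SW}. His examples are tensor products of planar systems, so they form a set of measure zero and leave the generic question open. He also left open whether examples with two or three matrices exist.
\medskip

\textbf{The main results.} Let $\cK_d$ be the complete metric space of nonempty compact convex control sets with the Hausdorff distance. A property is {\em generic} if it holds on a countable intersection of open dense subsets of $\cK_d$.
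\smallskip

1) For every $d\ge3$, a generic system has a unique Barabanov norm, and this norm is not $C^1$. The directions of all extremal trajectories approach one closed curve if $d=3$, and one solenoid if $d\ge4$. For $d\ge 4$, a generic system has no fastest periodic law (Theorem~\ref{th.generic}).
\smallskip

2) For all $d\ge4$ and $m\ge2$, the $m$-tuples of matrices without fastest periodic laws form a set of positive Lebesgue measure (Theorem~\ref{th.finite}).
\medskip

\textbf{Other results.} Neither the non-periodicity nor the uniqueness in 1) holds on an open set. Systems with a periodic extremal trajectory are dense in $\cK_d$ (Theorem~\ref{th.dense}). For $d\ge3$, so are systems that have no real dominance but have infinitely many Barabanov norms (Corollary~\ref{c.open}). Thus the uniqueness theorem of~\cite{PM} holds only in the plane.
\medskip

\textbf{Novelty.} The proof of 1) rests on two constructions. The first realizes any $C^2$-small potential by a change of the control set. It allows us to apply the $C^2$ form of Ma\~n\'e's conjecture, proved in the recent preprint~\cite{A}, and a theorem of Bernard~\cite{Be}. The second moves a periodic extremal trajectory to any $C^1$-close curve. The solenoid then appears much as odometers do for generic homeomorphisms~\cite{AHK}.

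The proof of 2) does not use~\cite{A}. As in~\cite{M}, we start with a product of two planar motions, but one factor is now a rotation without switching. This makes the problem smooth enough for KAM theory, and we show that the resulting tori are extremal. The passage from a Lipschitz bound on the rotation number to positive measure follows Herman's argument for circle maps~\cite{H}.
\medskip

\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm and $\pr$ for the projective space of $\re^d$ with the angular distance $\rho$. Points of $\pr$ are represented by unit vectors. A matrix $A$ induces the vector field $X_A(x)=Ax-\langle x,Ax\rangle x$ on $\pr$. The letters $C$ and $c$ in estimates denote positive constants. Irreducible sets form an open dense subset of $\cK_d$.

\sect{2. The limit set of extremal trajectories}

We begin with a standard compactness fact.

\begin{lemma}\label{l.comp}
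Let irreducible sets $\cA_k$ converge to $\cA$, and let $f_k$ be their Barabanov norms with $\max_{|x|=1}f_k=1$. Along a subsequence, $\sigma(\cA_k)\to\sigma'$ and $f_k\to f$, where $f$ is a nonzero seminorm with both Barabanov properties for $\cA-\sigma'I$. If $\cA$ is irreducible, then $\sigma'=\sigma(\cA)$, $f$ is a Barabanov norm, and nonzero limits of extremal trajectories are extremal.
\end{lemma}
{\tt Proof.} The subsequence exists by the Arzel\`a--Ascoli theorem. Every trajectory of $\cA$ is a locally uniform limit of trajectories of $\cA_k$. Conversely, every such limit is a trajectory of $\cA$, by convexity and the weak-$*$ compactness of switching laws. Hence both properties pass to $f$. The kernel of $f$ is a common invariant subspace, so it is trivial for irreducible $\cA$. A norm with these two properties forces $\sigma'=\sigma(\cA)$.
\qed

A {\em complete extremal} is a trajectory defined on all of $\re$ and extremal for some Barabanov norm. We use the same name for its projection to $\pr$. Let $\Omega=\Omega(\cA)\subset\pr$ be the union of all complete extremals of an irreducible system. Limits of time shifts of an extremal trajectory are complete extremals. Therefore, $\Omega$ is nonempty and attracts the directions of all extremal trajectories. By Lemma~\ref{l.comp}, it is compact and depends upper semicontinuously on $\cA$.

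Part (b) of the next lemma is a variant of the uniqueness condition from~\cite{CGM}.

\begin{lemma}\label{l.omega}
Let $\cA$ be irreducible.

(a) A fastest periodic law generates a complete extremal. Moreover, either there is a periodic (possibly constant) complete extremal, or $\Omega$ contains a projective line.

(b) If every complete extremal is dense in $\Omega$, then the Barabanov norm is unique.

(c) If some Barabanov norm is $C^1$ outside the origin, then $\Omega=\pr$.
\end{lemma}
{\tt Proof.} Assume that $\sigma=0$.

(a) The monodromy matrix has an eigenvalue of modulus one. Each trajectory starting in the corresponding invariant line or plane is recurrent in both time directions. Hence a Barabanov norm is constant on it.

(b) Let $f,g$ be Barabanov norms. A limit of time shifts of an $f$-extremal trajectory is a complete extremal on which both norms are constant. Hence $g/f$ is constant on $\Omega$, say equal to one. Following an $f$-extremal trajectory from any point $x$, we get $g(x)\ge\lim g(x(t))=f(x)$. By symmetry, $f=g$.

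(c) The sets $\{-Ax:\ A\in\cA,\ \langle\nabla f(x),Ax\rangle=0\}$ are nonempty, convex, compact, and upper semicontinuous in $x\neq0$. The differential inclusion with this right-hand side has a solution from every point. It preserves $f$ and so exists for all positive times. Reversing the time, we extend any extremal trajectory to the whole past.
\qed

\sect{3. Cyclic systems}

\subsect{3.1. Auxiliary results}

Given $u\in C^\infty(\pr)$, let $V(x)=|x|e^{u(x/|x|)}$. To a matrix $A$ we associate the function
$$
R_A(x)\ =\ \langle\nabla V(x),Ax\rangle\,/\,V(x),\qquad x\in\pr .
$$
We say that $A$ {\em touches at} $x$ if $R_A(x)=0$, $R_A<0$ at all other points, and this maximum is nondegenerate. A {\em cycle} is either a smooth embedding $\gamma:\re/T\z\to\pr$ or a constant curve. Its image is denoted by $\Gamma$. A system is {\em cyclic} if, after a shift by a multiple of $I$, it has the form
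\begin{equation}\label{eq.cyc}
\cA\ =\ {\rm co}\,\bigl(\cC\cup\{B(s):\ s\in\re\}\bigr),
\end{equation}
where, for some $u$ and some cycle $\gamma$:

1) $\cC$ is compact and irreducible, and $R_A<0$ on $\pr$ for all $A\in\cC$;

2) $B(s)$ is a continuous function of the point $\gamma(s)$, touches at $\gamma(s)$, and satisfies $X_{B(s)}(\gamma(s))=\dot\gamma(s)$.

\begin{lemma}\label{l.cyc}
System~(\ref{eq.cyc}) has $\sigma=0$, and its complete extremals are the time shifts of $\gamma$. Its Barabanov norm $f$ is unique and can be scaled so that $f\le V$, with equality over $\Gamma$. If $\cA_k\to\cA$, then, for complete extremals $y_k$ of $\cA_k$, the distance from $(y_k(t),\dot y_k(t))$ to the curve $(\gamma,\dot\gamma)$ tends to zero uniformly for almost all $t$.
\end{lemma}
{\tt Proof.} For $A\in\cA$, we have $R_A(x)\le0$, with equality only if $x=\gamma(s)$ and $A=B(s)$. Thus $V$ does not increase, and it is constant precisely on the trajectories generated by $B(\cdot)$ over $\gamma$. These are periodic. Hence $\sigma=0$, and every Barabanov norm $f$ can be scaled so that $f=V$ over $\Gamma$.

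Along a trajectory with $f\equiv1$, the function $V$ is monotone, so it is constant on the limits of time shifts. These limits lie over $\Gamma$, and therefore $V\to1$ as $t\to+\infty$. This gives $f\le V$. For a complete extremal, the same holds as $t\to-\infty$, so $V\equiv1$. Uniqueness follows from Lemma~\ref{l.omega}(b).

Let $x_k$ be a complete extremal of $\cA_k$ with norm $f_k$ and law $A_k(\cdot)$. For almost all $t$, every subgradient of $f_k$ at $x_k(t)$ is orthogonal to $\dot x_k(t)$. Along any sequence of such times, Lemma~\ref{l.comp} gives partial limits $x$ over $\Gamma$, $p\in\partial f(x)$, and $A\in\cA$ with $\langle p,Ax\rangle=0$. Since $f\le V$ with equality at $x$, we have $p=\nabla V(x)$. Hence $A$ is the matrix $B(s)$ touching at $x$, which proves the last claim.
\qed

\begin{lemma}\label{l.flex}
In~(\ref{eq.cyc}), let $\tilde\gamma$ be a cycle whose period is a multiple of that of $\gamma$ (any cycle, if $\gamma$ is constant). If $\tilde\gamma$ is sufficiently $C^1$-close to $\gamma$, then it admits matrices $\tilde B(s)$ satisfying 2) with the same $u$. They tend uniformly to $B(s)$ as $\tilde\gamma\to\gamma$ in $C^1$.
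\end{lemma}
{\tt Proof.} The linear map $L_x:A\mapsto\bigl(X_A(x),R_A(x),dR_A(x)\bigr)$ is onto. Indeed, for $v\perp x$, the image of $vx^T$ has first component $v$, while $L_xI=(0,1,0)$ and $L_x(xv^T)=(0,0,v)$. Let $L_x^+$ be its right inverse of minimal norm. For $x=\tilde\gamma(s)$, put
$$
\tilde B(s)\ =\ B(s)+L_x^+\bigl[(\dot{\tilde\gamma}(s),0,0)-L_xB(s)\bigr].
$$
The correction is uniformly small. The function $R_{\tilde B(s)}$ is $C^2$-close to $R_{B(s)}$, so it has just one critical point near $\gamma(s)$, and this point is its unique and nondegenerate global maximum. By construction, this point is $x$ and the value there is zero.
\qed

\subsect{3.2. Density of cyclic systems}

A smooth function $H(x,\xi)$ on the cotangent bundle of a closed connected manifold is {\em Tonelli} if it is superlinear in $\xi$ and $H_{\xi\xi}$ is positive definite. Its {\em critical value} is the least $c_0$ for which $H(x,dv)\le c_0$ holds almost everywhere for some Lipschitz function $v$, called a {\em critical subsolution}. The {\em Aubry set} is a compact invariant set of the Hamiltonian flow in the level $H=c_0$. Every critical subsolution $v$ is differentiable on its projection, and the graph of $dv$ contains it; see~\cite{FS}. We use two results.
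\smallskip

\noindent\textbf{Theorem A}~\cite{A}. {\em For a Tonelli $H$, the functions $U(x)$ such that the Aubry set of $H-U$ is one hyperbolic periodic orbit or one hyperbolic equilibrium form an open dense subset of $C^2$.}
\smallskip

\noindent\textbf{Theorem B}~\cite{Be}. {\em If the Aubry set of a $C^\infty$ Tonelli Hamiltonian is a finite union of hyperbolic periodic orbits and equilibria, then there is a $C^\infty$ critical subsolution.}

\begin{theorem}\label{th.dense}
For every $d\ge2$, cyclic systems are dense in $\cK_d$.
\end{theorem}
{\tt Proof.} Convex bodies with smooth support functions are dense in $\cK_d$ \cite[Section 3.4]{S}. So it suffices to approximate a set $\cA$ that is the Minkowski sum of such a body and a Frobenius ball of radius $r>0$. For $|x|=1$ and $\xi\perp x$, put $p=x+\xi$ and
$$
H(x,\xi)\ =\ \max_{A\in\cA}\,\langle p,Ax\rangle .
$$
Then $H(x,du)=\max_{A\in\cA}R_A(x)$. The function $H$ is smooth on $T^*\pr$, and $H_{\xi\xi}$ is positive definite because the ball contributes the term $r|p|$. The maximizing matrix $A(x,\xi)$ is smooth, and $H_\xi=X_{A(x,\xi)}(x)$.
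\smallskip

1. {\em Every $C^2$-small potential is realized by matrices.} Take another pair $(y,\zeta)$ with $\langle x,y\rangle\ge0$, and let $q=y+\zeta$, $\rho=\rho(x,y)$. The summand of $A(x,\xi)$ from the ball is $rpx^T/|p|$. Therefore,
$$
\langle q,A(x,\xi)y\rangle\ \le\ H(y,\zeta)-r|q|(1-\cos\rho)\ \le\ H(y,\zeta)-\tfrac r3|q|\rho^2 .
$$
Let $\|U\|_{C^2}<\eps$ and $E(x)=-U(x)I-x\,\nabla U(x)^T$. Since $\langle q,x\rangle=1+O(|q|\rho)$ and $\langle\nabla U(x),y\rangle=U(y)-U(x)+O(\eps\rho^2)$, we have $\langle q,E(x)y\rangle=-U(y)+O(\eps|q|\rho^2)$. For small $\eps$, this gives
\begin{equation}\label{eq.pen}
\bigl\langle q,(A(x,\xi)+E(x))\,y\bigr\rangle\ \le\ H(y,\zeta)-U(y)-\tfrac r4\rho^2 ,
\end{equation}
with equality at $(y,\zeta)=(x,\xi)$. Let $\cA_U$ be the closed convex hull of $\cC=\cA-\eps I$ and of all matrices $A(x,\xi)+E(x)$. It is $O(\eps)$-close to $\cA$, and
$\max_{A\in\cA_U}\langle q,Ay\rangle=H(y,\zeta)-U(y)$.
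\smallskip

2. {\em The choice of the potential.} Let $v$ be the logarithm of a Barabanov norm of $\cA_U$, restricted to the Euclidean sphere. By Lemma~\ref{l.comp}, it has a Lipschitz constant $\Lambda$ independent of $U$ and of small $\eps$. Adding to $H$ a convex function of $|\xi|$, we obtain a Tonelli Hamiltonian $\tilde H\ge H$ equal to $H$ for $|\xi|\le\Lambda+1$. Choose $U$ by Theorem~A for $\tilde H$. By openness, it can be taken in $C^\infty$. Let $c_0$ be the critical value of $\tilde H-U$, let $(\gamma,\xi)$ be the orbit forming its Aubry set, and let $u$ be given by Theorem~B.

We have $\tilde H(x,dv)-U\le\sigma(\cA_U)$ almost everywhere, so $c_0\le\sigma(\cA_U)$. The inequality $H(x,du)-U\le c_0$ gives the opposite bound. Thus $v$ is a critical subsolution, and $|\xi(s)|\le\Lambda$. Consequently, along the orbit,
$$
\xi=du(\gamma),\qquad H(\gamma,\xi)-U(\gamma)=c_0,\qquad \dot\gamma=H_\xi(\gamma,\xi).
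$$
Since the orbit lies on a graph, $\gamma$ is a cycle. By~(\ref{eq.pen}), the matrices $B=A(\gamma,\xi)+E(\gamma)-c_0I$ satisfy 2). The set $\cC-c_0I$ satisfies 1), because $U<\eps$. After the shift by $c_0I$, the resulting cyclic system lies between $\cC$ and $\cA_U$.
\qed

\subsect{3.3. Non-uniqueness}

\begin{theorem}\label{th.many}
For every $d\ge3$, systems with infinitely many pairwise non-proportional Barabanov norms are dense in $\cK_d$.
\end{theorem}
{\tt Proof.} It suffices to approximate a system~(\ref{eq.cyc}) with cycle $\gamma_1$ and matrices $B_1(s)$. There is a cycle $\gamma_2$ disjoint from $\gamma_1$ and arbitrarily $C^1$-close to it. If $\gamma_1$ is a point, take a nearby point. Otherwise, use general position for $d\ge4$, and a boundary curve of a thin annulus or M\"obius band for $d=3$. Let $B_2(s)$ be given by Lemma~\ref{l.flex}, and let $\cB$ be the convex hull of $\cC$ and both families.

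Replacing $B_2$ by $B_2-\eps I$, we get a cyclic system with cycle $\gamma_1$. Its norm satisfies $f\le V$, with equality over $\Gamma_1$. An extremal trajectory starting over $\Gamma_2$ tends to $\Gamma_1$, so it crosses a fixed layer separated from both cycles. There $V$ drops by a factor $\kappa<1$ independent of $\eps$. Hence $f\le\kappa V$ over $\Gamma_2$.

Letting $\eps\to0$ and applying Lemma~\ref{l.comp}, we obtain a Barabanov norm $f_1$ of $\cB$ with the same bounds. Exchanging the cycles, we obtain $f_2$. For $\kappa<t<1/\kappa$, the norm $\max\{f_1,tf_2\}$ is Barabanov. It equals $V$ over $\Gamma_1$ and $tV$ over $\Gamma_2$.
\qed

\sect{4. Barabanov norms for generic control sets}

The {\em universal solenoid} is the inverse limit of the circles $\re/n!\z$. It is the mapping torus of the {\em universal odometer}, which is the addition of one on the inverse limit of the groups $\z/n!\z$. It contains no simple closed curve.

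\begin{theorem}\label{th.generic}
Let $d\ge3$. A generic system $\cA\in\cK_d$ has a unique Barabanov norm, and this norm is not $C^1$. The complete extremals form a flow on $\Omega$ without fixed points, with all orbits dense. If $d=3$, then $\Omega$ is one periodic orbit. If $d\ge4$, then $\Omega$ is homeomorphic to the universal solenoid, and no periodic switching law is fastest.
\end{theorem}
{\tt Proof.} For $n\ge2$, put $m_n=n!$ if $d\ge4$ and $m_n=1$ if $d=3$. Consider the irreducible systems that admit a number $T_n>0$ and a continuous map $\pi_n:\Omega\to\re/m_nT_n\z$ such that:

(i) along every complete extremal, $\pi_n$ is Lipschitz and $|\dot\pi_n-1|\le1/n$ almost everywhere;

(ii) the fibres of $\bar\pi_n=\pi_n\bmod T_n$ have diameter at most $1/n$.

\noindent Let $\cO_n$ be the interior of this set of systems.
\smallskip

1. {\em The set $\cO_n$ is dense.} By Theorem~\ref{th.dense}, we may start with a cyclic system. If its cycle is a point, Lemma~\ref{l.flex} replaces it by a small circle. So let $\gamma$ be an embedding of $\re/T_n\z$. Let $\bar\pi_n$ be the parameter of the nearest point of $\Gamma$, defined on a thin tube of radius less than $1/(2n)$.

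There is a cycle $\tilde\gamma$ of period $m_nT_n$ arbitrarily $C^1$-close to $\gamma$. For $d=3$, take $\gamma$ itself. For $d\ge4$, use the density of embeddings among maps of a circle to a manifold of dimension at least three. The map $\bar\pi_n\circ\tilde\gamma$ has degree $m_n$, so near $\tilde\Gamma$ the map $\bar\pi_n$ lifts to a map $\pi_n$ with values in $\re/m_nT_n\z$. Lemma~\ref{l.flex} gives a nearby cyclic system with cycle $\tilde\gamma$. By Lemma~\ref{l.cyc}, all systems close to it satisfy (i) and (ii).
\smallskip

From now on, $\cA\in\bigcap_n\cO_n$.
\smallskip

2. {\em The complete extremals form a minimal flow.} Let $y,y'$ be complete extremals with $y(0)=y'(0)$, and fix $t$. By (i), there are $t_n\to t$ with $\pi_n(y(t))=\pi_n(y'(t_n))$. By (ii), $y(t)=y'(t)$. Thus we have a flow, which is continuous by compactness. By (i), it has no fixed points and each orbit meets every fibre of $\bar\pi_n$. Hence each orbit is dense, and the norm is unique by Lemma~\ref{l.omega}(b).

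A continuous flow on a nonempty compact subset of the projective plane has a periodic or stationary orbit \cite[Section 2]{BM}. So for $d=3$, the set $\Omega$ is one periodic orbit.
\smallskip

3. {\em For $d\ge4$, the set $\Omega$ is the universal solenoid.} By (i), $\Omega$ is the mapping torus of the return map to $\Sigma=\bar\pi_2^{-1}(0)$. By (ii), the oscillation of $\bar\pi_2$ on the fibres of $\bar\pi_n$ is at most some $\eps_n\to0$. Take a large $n$ and a fibre $K$ of $\bar\pi_n$ containing a point with $\bar\pi_2=T_2/2$.

Parametrize the orbits $y_z(\lambda)$ starting at $z\in K$ by the increment $\lambda$ of $\bar\pi_n$. The arcs $y_z([0,T_n))$ partition $\Omega$. For each $\lambda$, the points $y_z(\lambda)$ lie in one fibre. Hence the real lifts of $\bar\pi_2$ along these arcs can be chosen $\eps_n$-close to each other. At both ends they are close to $T_2/2$ modulo $T_2$. Therefore, all arcs meet $\Sigma$ the same number $k$ of times.

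The $j$th intersection points form a compact set $\Sigma_j$. When one arc is at its $j$th intersection, every other arc is within distance $1/n$ of it and within time $2\eps_n$ of its own $j$th intersection. So the diameters of the $\Sigma_j$ tend to zero as $n\to\infty$. Split each $\Sigma_j$ according to the $m_n$ values of $\pi_n(z)$, $z\in K$. We obtain a partition of $\Sigma$ into $k\,n!$ small compact sets, cyclically permuted by the return map. Along a subsequence, these partitions refine each other. They conjugate the return map to the universal odometer.
\smallskip

In all cases $\Omega\ne\pr$. The remaining claims follow from Lemma~\ref{l.omega}(a),(c).
\qed

\begin{cor}\label{c.open}
For $d\ge3$, there is an open dense set of systems that have neither real dominance nor a $C^1$ Barabanov norm. Systems with infinitely many Barabanov norms are dense in this set.
\end{cor}
{\tt Proof.} Consider the irreducible systems for which $\Omega\ne\pr$ and all matrices of $\cA-\sigma I$ are nonsingular. They form an open set by Lemma~\ref{l.comp}. It is dense by Theorem~\ref{th.generic}, since a singular matrix produces a constant complete extremal. Now apply Lemma~\ref{l.omega}(c) and Theorem~\ref{th.many}.
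\qed

\sect{5. Finite control sets}

The perturbations used so far involve infinitely many matrices. We now fix their number.

\begin{theorem}\label{th.finite}
Let $d\ge4$ and $m\ge2$. There is a set of positive Lebesgue measure of irreducible tuples $\bA=(A_1,\ldots,A_m)$ of $d\times d$ matrices such that no periodic switching law with values in ${\rm co}\{A_1,\ldots,A_m\}$ is fastest. For these tuples, the Barabanov norm is unique and is not $C^1$.
\end{theorem}

\begin{cor}\label{c.pair}
For every $d\ge4$, there is a system of two $d\times d$ matrices that is not asymptotically stable, although under each periodic switching law all its trajectories tend to zero exponentially.
\end{cor}

The corollary follows by shifting a pair from Theorem~\ref{th.finite} so that $\sigma=0$. To prove the theorem, we perturb a model with a rotational symmetry.

\subsect{5.1. The model system}

Let $w>0$ solve $w\tanh w=1$. Put $\lambda=1/(2\sinh w)$, $T=4\cosh w$, and
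$$
B_1=\begin{pmatrix}-\lambda&1\\0&-\lambda\end{pmatrix},\qquad
B_2=\begin{pmatrix}-\lambda&0\\-1&-\lambda\end{pmatrix}.
$$
The ratio $r=x_1/x_2$ satisfies $\dot r=1$ for $B_1$ and $\dot r=r^2$ for $B_2$. These matrices have the first integrals $V_1=|x_2|e^{\lambda r}$ and $V_2=|x_1|e^{-\lambda/r}$, respectively. The function $g(r)=\ln(V_2/V_1)=\ln|r|-\lambda(r+1/r)$ vanishes at $e^w$ and at $-e^{-w}$, and
\begin{equation}\label{eq.g}
g'(r)\ =\ -\lambda\,(r-e^w)(r+e^{-w})/r^2 .
\end{equation}
Let $\varphi=V_1$ for $r\in[-e^{-w},e^w]$ and $\varphi=V_2$ otherwise. This function is positive and $C^1$ outside the origin. The derivative of $\ln V_1$ along $B_2$ is $-r^2g'(r)$, and that of $\ln V_2$ along $B_1$ is $g'(r)$. Hence $\varphi$ does not increase along trajectories. It is constant precisely when $B_1$ is used for $r\in(-e^{-w},e^w)$ and $B_2$ is used elsewhere.

This law has period $T$ and two arcs of length $T/2$. Its trajectory $\hat x$ from the point $(0,1)$ satisfies $\hat x(t+T)=-\hat x(t)$, and the second Floquet multiplier is $-e^{-2\lambda T}$. By~(\ref{eq.g}), the switching function $\langle\nabla\varphi(\hat x),(B_1-B_2)\hat x\rangle$ has only simple zeros.

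Fix $\kappa>0$ so small that the closed set
$$
\cD_0\ =\ \{\alpha:\ |n\alpha-2\pi l|\ge\kappa n^{-3/2}\ \mbox{ for all } n\ge1,\ l\in\z\}
$$
has positive measure. Let $\alpha_0\in\cD_0$ be a density point, and define $\omega_0\ne0$ by $\alpha_0=\pi+\omega_0T$. Write $x=(x',x'')\in\co^2\oplus\re^{d-4}=\re^d$. The {\em model} $\bA^0$ consists of
$$
A^0_j=(B_j+i\omega_0I)\oplus(-I),\quad j=1,2,\qquad\quad A^0_j=-I,\quad j\ge3 .
$$
Let $J=iI\oplus0$. For any tuple $\bA$, let $\bA(\omega,s)$ be the tuple of matrices $A_j+\omega J-sI$.

Put $\Phi(x)=\max_\psi\varphi({\rm Re}\,e^{i\psi}x')$. This function does not increase along model trajectories. It is kept constant by applying the planar law above to a maximizing real part. The torus $Z=\{(e^{i\theta}\hat x(t),0)\}$ is filled by the dense trajectories $e^{i(\theta+\omega_0t)}\hat x(t+t_0)$, which we call {\em windings}.

\subsect{5.2. Reduction to a discrete problem}

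Let $N$ be the set of $z=(\theta,y)$ with $\theta\in\re/2\pi\z$, $y=(y_1,y'')\in\re\times\re^{d-4}$, and $|y|\le\delta$. Let $\iota(z)$ be the positive multiple of $(e^{i\theta}(iy_1,1),y'')$ with $\Phi=1$. For small $\delta$, it is analytic in $z$, since the maximum defining $\Phi$ is nondegenerate at $y=0$. The rays through these vectors form a hypersurface transversal to the flow of $A_1^0$. We call it the {\em section}.

Let $\bA$ be close to $\bA^0$, and let $\tau=(\tau_1,\tau_2)$ lie in the ball of radius $\delta_1$ centered at $\tau^0=(e^w,T/2)$. Start at $\iota(z)$, apply $A_1$ for time $\tau_1$, then $A_2$ for time $\tau_2$, and then $A_1$ until the section is reached. Write the end point as
$$
e^{G(z,\tau)}\,\iota(F(z,\tau)),
$$
and the total time as $t(z,\tau)$. The functions $F,G,t$ are analytic in $z,\tau,\bA$. For the model, they commute with translations of $\theta$ and have the following properties.
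\smallskip

(M1) On the circle $y=0$, we have $F=(\theta+\pi+\omega_0t,\,0)$ for all $\tau$. At $\tau^0$, the derivative in $y$ of the $y$-component of $F$ is ${\rm diag}(e^{-2\lambda T},e^{-T},\ldots,e^{-T})$.
\smallskip

(M2) On this circle, the switches occur at $r_1=\tau_1$ and $r_2=-1/(\tau_2-1/\tau_1)$. So $G=g(r_1)-g(r_2)$ and $t=\tau_1+\tau_2-r_2$. At $\tau^0$, the Hessian $G_{\tau\tau}$ is negative definite by~(\ref{eq.g}), and $\partial t/\partial\tau_2=1-e^{-2w}\ne0$.
\smallskip

(M3) By the properties of $\Phi$, we have $\max_\tau G(z,\tau)=0$ for all $z\in N$.
\smallskip

\noindent We fix a small $\delta_1$ and then a small $\delta$. For all tuples near $\bA^0$, the function $G$ is then uniformly strictly concave in $\tau$, and $F$ takes values in the interior of $N$.

We need the maximum principle in the following form (\cite{B}; see also \cite[Theorem 3]{CGM}). Let $\sigma=0$, and let a law $A(\cdot)$ generate an extremal trajectory $x$ on a half-line. Then some solution of $\dot p=-A(t)^Tp$ satisfies $p(t)\in\partial f(x(t))$ and
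\begin{equation}\label{eq.pmp}
\langle p,A(t)x\rangle\ =\ \max_j\,\langle p,A_jx\rangle\ =\ 0\qquad\mbox{for almost all } t .
\end{equation}

\begin{lemma}\label{l.loc}
For every irreducible tuple close enough to $\bA^0$, each law generating a complete extremal is a concatenation of the steps described above. Thus the extremal crosses the section at points $z_n\in N$, $n\in\z$, with $z_{n+1}=F(z_n,\tau^{(n)})$ and $|\tau^{(n)}-\tau^0|\le\delta_1$.
\end{lemma}
{\tt Proof.} First consider a model trajectory that is bounded on $\re$ and has $\Phi\equiv1$. It does not use the matrices $-I$. The sets of $\psi$ with $\varphi({\rm Re}\,e^{i(\psi-\omega_0t)}x'(t))=1$ are nonempty, compact, and decreasing in $t$. So they have a common point, and the law is the periodic planar law. Boundedness on $\re$ excludes the decaying Floquet components. Hence the trajectory is a winding. Taking limits of time shifts, we see that every model trajectory approaches a multiple of $Z$.

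Let $\bA^k\to\bA^0$, and let $f_k,f,\sigma'$ be as in Lemma~\ref{l.comp}. Model trajectories are bounded, so $\sigma'\le0$. Applying the periodic law to $\bA^k$ shows that $\sigma'\ge0$. The seminorm $f$ does not increase along the dense windings, so it equals a constant $b$ on $Z$. Each of $f(x)$ and $\Phi(x)$ is the maximum of its limits along the trajectories from $x$. Therefore, $f=b\Phi$ and $b>0$.

Let $x_k$ be complete extremals with $f_k(x_k)\equiv b$. Then $|x_k'|\le C+o(1)|x_k''|$. Since $\dot x_k''=-x_k''+o(1)|x_k|$ and $x_k$ is bounded on $\re$, we also have $\sup|x_k''|=o(1)\sup|x_k|$. So the $x_k$ are uniformly bounded, and every limit of their time shifts is a winding.

At a point $e^{i\theta}\hat x$ of $Z$, the maximizing $\psi$ is unique modulo $\pi$. Hence $\Phi$ is differentiable there, with gradient $e^{i\theta}\nabla\varphi(\hat x)$. The adjoint solutions $p_k\in\partial f_k(x_k)$ converge locally uniformly to $b$ times this gradient. By~(\ref{eq.pmp}), only $A_1$ and $A_2$ can be used for large $k$. The switching function $\langle p_k,(A_1-A_2)x_k\rangle$ then has the derivative $\langle p_k,(A_1A_2-A_2A_1)x_k\rangle$. So it converges in $C^1$ to a multiple of the planar switching function, whose zeros are simple. Thus the law alternates between $A_1$ and $A_2$, and the switching times converge to those of the winding. Since the sequence and the time shifts were arbitrary, the lemma follows.
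\qed

\subsect{5.3. Invariant circles}

For small covectors $\xi'$, put
$$
S(z,\xi')\ =\ \max_\tau\,\bigl[\,G(z,\tau)+\langle\xi',F(z,\tau)\rangle\,\bigr],
$$
where the angles are lifted to $\re$. The equations $\xi=S_z$, $z'=S_{\xi'}$ define an analytic exact symplectic map $\Psi:(z,\xi)\mapsto(z',\xi')$ near the circle $y=0$, $\xi=0$. Indeed, for the model, $S(z,0)=0$ by (M3). So $\Psi$ preserves the zero section and acts there as $F$ with the maximizing $\tau$. Let $D$ be the derivative of this action on the circle $y=0$. By (M1), it fixes $\partial_\theta$, and its other eigenvalues are $e^{-2\lambda T}$ and, if $d>4$, $e^{-T}$. In particular, the mixed derivative of $S$, which equals $D$, is invertible.

On this circle, the linearization of the model map is
\begin{equation}\label{eq.lin}
d\xi=D^Td\xi',\qquad dz'=D\,dz+Q\,d\xi',\qquad Q=-F_\tau G_{\tau\tau}^{-1}F_\tau^T .
\end{equation}
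The model map preserves the momentum $\eta$ conjugate to $\theta$. For $\eta=0$, the induced map in the variables $(y,\xi_y)$ has a hyperbolic fixed point, which persists for small $\eta$. This gives a symplectic invariant cylinder, on which
$$
\Psi(\theta,\eta)=(\theta+a(\eta),\eta),\qquad a(0)=\alpha_0 .
$$
Let $\ell$ be the covector with $D^T\ell=\ell$ and $\langle\ell,\partial_\theta\rangle=1$. The derivative of the cylinder in $\eta$ at $\eta=0$ satisfies $d\xi=d\xi'=\ell$ and $dz'=dz+a'(0)\partial_\theta$. Applying $\ell$ to~(\ref{eq.lin}), we get
$$
a'(0)\ =\ \ell^TQ\,\ell\ >\ 0,
$$
because $\ell^TF_\tau=\omega_0t_\tau\ne0$ by (M1) and (M2). The cylinder is normally hyperbolic of every order, since tangent vectors to it grow at most linearly. We apply two classical theorems.
\smallskip

{\em Persistence of invariant manifolds}~\cite{F,HPS}. For every $k$, a compact piece of such a cylinder persists under small smooth perturbations as a locally invariant $C^k$ manifold. It contains all orbits that stay near the piece for all times. Its local strong stable leaves form a $C^k$ family. The manifold and the leaves can be chosen to depend continuously, in $C^k$, on the map.
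\smallskip

{\em The twist theorem}~\cite{Mo}. Let $a'>0$ and let $k$ be large enough. Consider maps of an annulus that are sufficiently $C^k$-close to $(\theta+a(\eta),\eta)$ and such that every nearly horizontal closed curve meets its image. For every $\alpha\in\cD_0$ in a fixed compact subinterval of the interior of the range of $a$, such a map has an invariant circle on which it is conjugate to the rotation by $\alpha$. The conjugating embedding tends to the unperturbed one in $C^{10}$, uniformly in $\alpha$, as the perturbation tends to zero.
\smallskip

The intersection property holds here because $\Psi$ is exact and the cylinder is symplectic. Thus, for all $\bA$ in a neighbourhood $\cU$ of $\bA^0$ and all $\alpha\in\cD_0$ near $\alpha_0$, we obtain an invariant circle. Two invariant graphs conjugate to the same irrational rotation are equal or disjoint, and the twist condition excludes the latter. By compactness, the circle therefore depends continuously on $(\bA,\alpha)$.

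The strong stable leaves through the circle form a forward invariant manifold of dimension $d-2$. Its tangent space is spanned by contracted vectors and one vector with bounded iterates, so it is Lagrangian. For $(\bA^0,\alpha_0)$, it is the zero section. Hence, if $\delta$ and then the neighbourhoods are small enough, it is the graph over $N$ of a $C^9$-small closed form $dU$. Here $U=\eta\theta+u$, where $\eta=\eta(\bA,\alpha)$ is a number and $u$ is a function on $N$.

Invariance of this graph means that, for some $\tau=\tau^*(z)$,
$$
G_\tau+dU(F)F_\tau=0,\qquad G_z+dU(F)F_z=dU(z).
$$
The function $G+U\circ F$ is still strictly concave in $\tau$. Hence $\tau^*(z)$ is its point of maximum, and $\max_\tau\,[G+U\circ F]-U$ is constant on $N$. This constant equals $\bar G+\eta\alpha$, where $\bar G=\bar G(\bA,\alpha)$ is the invariant mean of $G$ on the circle. Both $\eta$ and $\bar G$ are continuous.

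We call $\bA\in\cU$ {\em $\alpha$-good} if $\eta=\bar G=0$. For such a tuple,
\begin{equation}\label{eq.bell}
G(z,\tau)+u(F(z,\tau))-u(z)\ \le\ -c\,h^2,\qquad h=|\tau-\tau^*(z)|,
\end{equation}
with equality for $h=0$. The invariant circle projects to a graph $\Gamma=\{y=Y(\theta)\}$ in $N$. By (M1), the function $\nu(z)=|y-Y(\theta)|$ satisfies
\begin{equation}\label{eq.contr}
\nu(F(z,\tau))\ \le\ q\,\nu(z)+Ch,\qquad q<1 .
\end{equation}
The constants here, as well as the $C^8$ norms of $u$, $\tau^*$, $Y$, and the conjugacy, are uniform.

\begin{lemma}\label{l.exist}
There are a closed disc $\Delta\subset\re^2$ centered at the origin and a compact set $\cD\subset\cD_0$ of positive measure with the following property. For every $\bA$ close enough to $\bA^0$ and every $\alpha\in\cD$, the tuple $\bA(\omega,s)$ is $\alpha$-good for some $(\omega,s)\in\Delta$.
\end{lemma}
{\tt Proof.} The tuples $\bA^0(\omega,s)$ keep the symmetry. So their circles come from the fixed points of the induced maps, and have a smooth rotation number $a(\eta,\omega,s)$. Fix $\alpha=\alpha_0$ and consider the map $(\omega,s)\mapsto(\eta,\bar G)$, which vanishes at the origin. Since $a(0,\omega,0)=\alpha_0+\omega T$, we have $\partial\eta/\partial\omega=-T/a'(0)\ne0$ there. Further, $G=G^0-st$, where the model function $G^0$ attains its maximum on the initial circle. Hence $d\bar G=-T\,ds$ at the origin.

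So this map is a diffeomorphism on a small disc $\Delta$. For $(\bA,\alpha)$ close to $(\bA^0,\alpha_0)$, the corresponding continuous map is uniformly close to it, and has a zero by degree theory. It remains to recall that $\alpha_0$ is a density point of $\cD_0$.
\qed

\subsect{5.4. The measure of good tuples}

\begin{lemma}\label{l.lip}
If $\bA$ is $\alpha$-good and $\tilde\bA$ is $\tilde\alpha$-good, then $|\alpha-\tilde\alpha|\le C\|\bA-\tilde\bA\|$.
\end{lemma}
{\tt Proof.} Put $\eps=\|\bA-\tilde\bA\|$ and mark the objects of $\tilde\bA$ by tildes. The function
$$
P\ =\ (\tilde G+u\circ\tilde F)-(G+u\circ F)
$$
is $O(\eps)$ in $C^6$. Since $\alpha\in\cD_0$, Fourier series give a number $b$ and a function $v$, of order $\eps$ in $C^2$, such that $P+v\circ F-v=b$ for $z\in\Gamma$, $\tau=\tau^*(z)$. Extend $v$ to $N$ as a function of $\theta$. Then, for all $z$ and $\tau$,
\begin{equation}\label{eq.compare}
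\tilde G+(u+v)\circ\tilde F-(u+v)\ =\ \bigl[G+u\circ F-u\bigr]+b+O\bigl(\eps(h+\nu+\eps)\bigr).
\end{equation}
Here $h$ and $\nu$ refer to $\bA$.

We average~(\ref{eq.compare}) along sequences $z_{n+1}=\tilde F(z_n,\tau^{(n)})$ and denote upper time averages by $\langle\cdot\rangle$. By~(\ref{eq.contr}), $\langle\nu\rangle\le C(\langle h\rangle+\eps)$. The left-hand side has the average $\langle\tilde G\rangle$. By~(\ref{eq.bell}) for $\tilde\bA$, it is never positive, and it vanishes for the invariant motion on $\tilde\Gamma$.

A sequence with $h\equiv0$ therefore gives $b\le C\eps^2$. The motion on $\tilde\Gamma$ then gives $c\langle h^2\rangle\le C\eps(\langle h\rangle+\eps)$. Hence $\langle h\rangle+\langle\nu\rangle\le C\eps$ for this motion. Finally, extend the conjugating angle of $\Gamma$ to $N$ as a function of $\theta$. At each step it increases by $\alpha+O(h+\nu+\eps)$, while its mean increment on $\tilde\Gamma$ is $\tilde\alpha$.
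\qed

\begin{lemma}\label{l.meas}
The tuples in $\cU$ that become good after a shift by a multiple of $I$ contain a set of positive measure.
\end{lemma}
{\tt Proof.} Fix $\bA$ as in Lemma~\ref{l.exist}, and let $\bA(\omega_j,s_j)$ be $\alpha_j$-good, $j=1,2$. The parameter $s$ does not affect $F$ and subtracts $st$ from $G$, where $t$ is close to $T$. Averaging inequality~(\ref{eq.bell}) for one tuple along the invariant motion of the other, we get $|s_1-s_2|\le C|\omega_1-\omega_2|$. By Lemma~\ref{l.lip}, $|\alpha_1-\alpha_2|\le C|\omega_1-\omega_2|$.

Consider the set of $\omega$ for which $\bA(\omega,s)$ is $\alpha$-good with some $(\omega,s)\in\Delta$ and $\alpha\in\cD$. By Lemma~\ref{l.exist}, it is mapped onto $\cD$ by the Lipschitz function $\omega\mapsto\alpha$. So it has positive measure. The condition defining it is closed in $(\bA,\omega)$, and Fubini's theorem completes the proof.
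\qed

\subsect{5.5. Proof of Theorem~\ref{th.finite}}

We take $\cU$ connected and so small that Lemma~\ref{l.loc} and the local statements below hold in it. Reducible tuples form a null set, and the assertions of the theorem are invariant under shifts. Let $\bA$ be good and irreducible.
\smallskip

1. {\em We have $\sigma=0$, and all complete extremals come from the rotation of $\Gamma$.} Define $V$ on the section by $V(b\,\iota(z))=b\,e^{u(z)}$, $b>0$. By~(\ref{eq.bell}), each step multiplies $V$ by at most $e^{-ch^2}$. So $\sigma\le0$ by Lemma~\ref{l.loc}. The motion on $\Gamma$ preserves $V$, hence $\sigma=0$. For a Barabanov norm $f$, the ratio $f/V$ does not increase under the irrational rotation of $\Gamma$, so it is constant there.

Along a complete extremal, $V$ is bounded above and away from zero. Hence $\sum_{n\in\z}h_n^2<\infty$, and $\nu(z_n)\to0$ as $n\to\pm\infty$ by~(\ref{eq.contr}). Since $f$ is constant along the extremal, $V$ has equal limits at both ends. Therefore, $h_n\equiv0$, and then $\nu(z_n)\equiv0$.

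Thus every complete extremal is dense in $\Omega$. The set $\Omega$ is swept out by a Lipschitz one-parameter family of arcs, so $\Omega\ne\pr$. By Lemma~\ref{l.omega}, the norm is unique and is not $C^1$.
\smallskip

2. {\em A fastest periodic law forces an analytic equation on $\bA$.} Such a law generates a complete extremal. The lengths of its $A_1$-arcs and $A_2$-arcs are values of continuous functions along an irrational rotation. Being periodic, they are constant, say $t_1$ and $t_2$, and close to $T/2$. The matrix $M=e^{t_2A_2}e^{t_1A_1}$ has two simple leading eigenvalues $\mu,\bar\mu$ close to $e^{\pm i\alpha_0}$, with $|\mu|=1$.

The point $(t_1,t_2)$ maximizes $\ln|\mu|/(t_1+t_2)$. For the model,
$$
\ln|\mu|\ =\ 2\,{\rm arcosh}\bigl(\sqrt{t_1t_2}/2\bigr)-\lambda(t_1+t_2),
$$
which has a nondegenerate zero maximum at $(T/2,T/2)$. By the implicit function theorem, $(t_1,t_2)$ is the unique nearby critical point, and this point is an analytic function of $\bA$ on all of $\cU$. So are $M$ and the spectral projector $\Pi$ onto its leading plane.

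Take $x$ and $p$ from~(\ref{eq.pmp}) at the beginning of an $A_1$-arc. The sequences $M^{-n}x$ and $(M^T)^{-n}p$, $n\ge0$, are bounded. Hence $x=\Pi x$ and $p=\Pi^Tp$. By~(\ref{eq.pmp}), $\langle p,M^{-n}A_1M^nx\rangle=0$ for all $n\ge0$.

Identify the leading plane with $\co$ so that $M$ is multiplication by $\mu$, and write $\Pi A_1\Pi$ as $x\mapsto\beta x+\beta'\bar x$. Then all the points $\beta x+\beta'\bar x\mu^{-2n}$ lie on one line. Since $\mu^4\ne1$ and three points of a circle are never collinear, $\beta'=0$. Consequently,
\begin{equation}\label{eq.comm}
\Pi A_1\Pi\,M\ =\ M\,\Pi A_1\Pi .
\end{equation}
This equation is analytic on $\cU$ and invariant under shifts.
\smallskip

3. {\em Equation~(\ref{eq.comm}) is not an identity.} Let $K$ be complex conjugation on $\co^2$ and zero on $\re^{d-4}$. Put $A_1=A_1^0+\eps K$, and choose $A_2$ near $A_2^0$ so that $e^{TA_2/2}e^{TA_1/2}$ does not depend on $\eps$. This choice exists and is unique. Indeed, no two eigenvalues of $TA_2^0/2$ differ by a nonzero multiple of $2\pi i$, so the exponential is a local diffeomorphism there.

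Conjugation by $e^{\pi J/2}$ preserves the model and changes $\eps$ to $-\eps$. Hence $t_1,t_2$ are even in $\eps$, and $M,\Pi$ change only by $O(\eps^2)$. The two sides of~(\ref{eq.comm}) therefore differ by $\eps(\Pi K\Pi M-M\Pi K\Pi)+O(\eps^2)$. For the model, the leading plane is the complex span of a real vector. On it, $K$ is the conjugation and does not commute with multiplication by $e^{i\alpha_0}$. So the difference is nonzero for small $\eps\ne0$.
\smallskip

Thus~(\ref{eq.comm}) defines a null set. Removing it and the reducible tuples from the set in Lemma~\ref{l.meas}, we complete the proof.
\qed

\begin{remark}
{\em The bounds $d\ge4$ and $m\ge2$ are sharp, the former by~\cite{BM}. Positive measure cannot be replaced by full measure. If $A_1$ is close to ${\rm diag}(0,-1,\ldots,-1)$ and the other matrices are close to $-I$, then a Euclidean norm adapted to $A_1$ shows that the constant law $A_1$ is fastest. We do not know whether, for fixed $m$ and $d\ge4$, the tuples with a fastest periodic law are dense.}
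\end{remark}

\end{document}
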